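# A short proof of tolerant testing for bipartiteness and Unique Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida proved that bipartiteness and Unique Games can be tested on arbitrary graphs with tolerance of order $1/\log n$, using $\widetilde O(\sqrt n+n/\sqrt m)$ queries. We give a short, self-contained proof with the full dependence on all parameters. Soundness follows from a single inequality for a PageRank vector, tested against two functions, and needs no trace chains or return times. Dense inputs are reduced to sparse ones by ordinary deferred decisions, with no continuous-time walks or posterior probabilities.

## 1. Introduction

A Unique Games instance $G$ is a simple graph $(V,E)$ with $n$ vertices and $m\ge1$ edges, together with a permutation $\sigma_{uv}=\sigma_{vu}^{-1}$ of $[Q]$ for each oriented edge. Isolated vertices are allowed. A labeling $x:V\to[Q]$ *violates* $uv$ if $x(v)\ne\sigma_{uv}(x(u))$. Let $\tau(G)$ be the least fraction of edges violated by a labeling. Bipartiteness is the case in which $Q=2$ and every $\sigma_{uv}$ is the transposition.

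An algorithm knows $n$, $m$ and $Q$. With one query it obtains a uniform vertex, the degree of a given vertex, or the $i$-th neighbor of a given vertex together with the permutation on that edge. Only queries are counted. An *$(\varepsilon,\rho)$-tester* accepts if $\tau\le\varepsilon$ and rejects if $\tau\ge\rho$, each with probability at least $2/3$. Put $\lambda_\rho=\rho/(1+\log(1/\rho))$.

**Theorem 1.** There is an absolute constant $c>0$ with the following property. For every $Q\ge2$ and all $0<\varepsilon<\rho<1$ with $\varepsilon\log n\le c\lambda_\rho^2$, there is an $(\varepsilon,\rho)$-tester for Unique Games that makes
$$
\widetilde O\!\left(\frac{\sqrt n\,\log Q}{\rho^{2}}+\frac{n}{\rho\sqrt m}\right)
$$
queries in the worst case. The hidden factors are polylogarithmic in $n$ and $1/\rho$, and independent of $Q$.

### Previous work

Goldreich and Ron [4] gave a non-tolerant $\widetilde O(\sqrt n)$-query bipartiteness tester for bounded-degree graphs. Kaufman, Krivelevich and Ron [6] extended it to general graphs. Fei and Rubinfeld [3] recently gave a sharper analysis of the non-tolerant tester through semidefinite programming. Tolerant testers were given for expanders by Peng and Yoshida [9], and for clusterable graphs by Jha and Kumar [5].

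The best known result for arbitrary graphs is due to Yoshida [10, Theorems 1.1 and 1.3]. Under exactly the hypotheses of Theorem 1, it gives the bound
$$
\widetilde O\!\left(\frac{\sqrt{n/\rho}\,(\log Q)^{3/2}}{\lambda_\rho^{3/2}}+\frac{\log Q}{\lambda_\rho^2}+\frac{n}{\sqrt m\,\lambda_\rho}\right).
$$
Since $\lambda_\rho\le\rho$, Theorem 1 implies both of those theorems. I know of no other proof of them. The separate $\Omega(\sqrt n+n/\sqrt m)$ lower bound of [10] is not treated here.

### What is new

The contribution is the proof, which replaces the two hardest parts of [10].

1. **Soundness.** The argument in [10, §§2.2, 3.2–3.4] passes to the trace chain on a residual set. It proves a Cheeger-type contraction for that chain. It then returns to the original walk using Kac's formula, a monotonicity lemma and a comparison of stopping times. Lemma 4 replaces all of these steps. The key idea is to choose the starting vertex by a maximum principle.

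2. **Dense graphs.** The simulation in [10, §3.6] runs continuous-time walks on a partly revealed sparsifier. It maintains the posterior probability of every edge from the time spent at its endpoints. In Section 6 we instead attach the sampled edges to *ports* of logarithmic degree. A port is cheap enough to reveal completely, so no posterior arises. The result is a black-box reduction to sparse instances.

The small saving of $\sqrt{\log Q}$ comes only from balancing one parameter differently.

Several ideas are retained from [10]: the decision rule and its scales, edge sampling, the peeling behind Lemma 3, the majority-excess function in Lemma 4, and the sampler in Lemma 5. That sampler builds on [1, 7]. For two labels, a similar excess of PageRank vectors appears in [8]. Testing against a logarithm is a classical device from elliptic equations and entropy estimates. Splitting vertices according to their degrees goes back to [6], and Lemma 6 is the method of [2].

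Everything needed is proved below, apart from standard inequalities. We use Chernoff's bounds in the following form, for a binomial or Poisson variable $X$:
$$
\Pr[X\ge2\mu]\le e^{-\mu/3}\ \text{ if }\mathbb EX\le\mu,
\qquad
\Pr[X\le\mu/2]\le e^{-\mu/8}\ \text{ if }\mathbb EX\ge\mu .
$$

## 2. Multigraph instances and twin walks

Sections 2–5 concern a *multigraph instance* $H$ on $V$. This is a set of arcs, with parallel arcs and loops allowed. Each arc $e:u\to v$ carries a permutation $\sigma_e$ and is paired with a reverse arc $v\to u$ carrying $\sigma_e^{-1}$. A loop carries the identity and is its own reverse.

Let $d(v)\ge1$ be the number of arcs leaving $v$, and put $\pi(v)=d(v)/\sum_u d(u)$. Both ends of a uniform arc have law $\pi$. Let $\tau(H)$ be the least fraction of arcs violated by a labeling. A query returns either $d(v)$, or the head and permutation of the $i$-th arc leaving $v$.

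We are given $\rho\in(0,1)$ and an upper bound $M$ on the number of arcs. Put
$$
\ell=\ln(1+M),\qquad \lambda=\frac{\rho}{6\ln(1+1/\rho)} .
$$

**Proposition 2.** Suppose that $\varepsilon\ell\le10^{-7}\lambda^2$. Suppose also that we can draw independent vertices, called *seeds*, from a distribution lying pointwise between $\pi/8$ and $8\pi$. Then we can distinguish $\tau(H)\le\varepsilon$ from $\tau(H)\ge\rho$ with error at most $0.02$. In the worst case this takes $\widetilde O(1/\rho)$ seeds and
$$
\widetilde O\big(\rho^{-3/2}\sqrt{M\log Q}+\rho^{-2}\log Q\big)
$$
queries. The hidden factors are polylogarithmic in $M$ and $1/\rho$.

For $L\ge1$, an *$L$-walk* repeats the following step: it stops with probability $1/(L+1)$, and otherwise follows a uniform outgoing arc. Its mean length is $L$. An $L$-walk from $u_0$ equals a given walk $\gamma$, through vertices $u_0,\dots,u_t$, with probability
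$$
W(\gamma)=\frac1{L+1}\prod_{i<t}\frac{L}{(L+1)\,d(u_i)} .
$$
So if $\gamma$ goes from $u$ to $v$, its reversal $\gamma^{-1}$ satisfies
$$
d(u)\,W(\gamma)=d(v)\,W(\gamma^{-1}). \tag{1}
$$
Write $\sigma_\gamma$ for the composition of the permutations along $\gamma$.

A *twin pair* from $s$ consists of an $L$-walk $\gamma$ from $s$ and a fresh $L$-walk $\gamma'$ from $s$ conditioned to end where $\gamma$ ends. Each of the two is marginally an $L$-walk from $s$. The pair *disagrees on* a label $a$ if $\sigma_\gamma(a)\ne\sigma_{\gamma'}(a)$.

Call $s$ *$L$-good* if there is a label on which a twin pair from $s$ disagrees with probability at most $1/4$. Otherwise call it *$L$-bad*. The tester will look for bad vertices.

## 3. Far instances have many bad vertices

For $g:V\times[Q]\to\mathbb R$ and an arc $e:u\to v$, define
$$
\bar g(v)=\sum_b g(v,b),\qquad \nabla g(e,b)=g(u,b)-g(v,\sigma_e(b)).
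$$
Call $g$ *single-label* if $g\ge0$ and each vertex has at most one label at which $g$ is positive. The mass and the boundary of such a function within a set $R\subseteq V$ are
$$
\|g\|_R=\sum_{v\in R}\pi(v)\bar g(v),\qquad
\partial_R(g)=\mathbb E_e\Big[\mathbf 1_{u,v\in R}\sum_b|\nabla g(e,b)|\Big].
$$
Here and below, $\mathbb E_e$ averages over a uniform arc $e:u\to v$.

The next lemma finds a set in which every single-label function has large boundary. The lemma after it shows that good vertices yield a function with small boundary.

**Lemma 3.** If $\tau(H)\ge\rho$, there is a set $R$ with $\pi(R)\ge\rho/2$ such that every single-label $g$ satisfies
$$
\partial_R(g)\ge\frac{\lambda}{\pi(R)}\,\|g\|_R .
$$

*Proof.* A partial labeling *breaks* an arc if it labels exactly one end, or if it labels both ends and violates the arc. Consider the partial labelings whose unlabeled set $R$ and fraction $\beta$ of broken arcs satisfy
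$$
\beta\le3\lambda\ln\frac{\rho+1}{\rho+\pi(R)} . \tag{2}
$$
The empty labeling is one of them. Choose one with $R$ minimal. The right side of (2) is at most $\rho/2$. Labeling $R$ arbitrarily shows that $\rho\le\beta+\pi(R)$, so $\pi(R)\ge\rho/2$.

Let $\chi:V\times[Q]\to\{0,1\}$ be the indicator of a labeling of a nonempty set $S\subseteq R$. Add this labeling to the chosen one. Every newly broken arc $e$ has both ends in $R$ and satisfies $\sum_b|\nabla\chi(e,b)|\ge1$. Thus $\beta$ grows by at most $\partial_R(\chi)$. By minimality, (2) now fails, and so
$$
\partial_R(\chi)>3\lambda\ln\frac{\rho+\pi(R)}{\rho+\pi(R)-\pi(S)}
\ge\frac{3\lambda\,\pi(S)}{\rho+\pi(R)}
\ge\frac{\lambda}{\pi(R)}\|\chi\|_R .
$$
For $t>0$, the function $\chi_t(v,b)=\mathbf 1[v\in R,\ g(v,b)>t]$ is either zero or an indicator of this kind. Integrating over $t$ proves the lemma, since $\int_0^\infty\partial_R(\chi_t)\,dt=\partial_R(g)$ and $\int_0^\infty\|\chi_t\|_R\,dt=\|g\|_R$. ∎

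We need the usual operator description of $L$-walks. For functions on $V\times[Q]$, put
$$
\langle g,h\rangle=\sum_{v,b}\pi(v)g(v,b)h(v,b),\qquad
Pg(u,b)=\frac1{d(u)}\sum_{e:u\to v}g(v,\sigma_e(b)),\qquad
T=I+L(I-P).
$$
Pairing each arc with its reverse gives
$$
\langle Tg,h\rangle=\langle g,h\rangle+\frac L2\,\mathbb E_e\sum_b\nabla g(e,b)\,\nabla h(e,b). \tag{3}
$$
In particular, $T$ is self-adjoint. Its inverse $T^{-1}=\frac1{L+1}\sum_{t\ge0}\big(\frac{L}{L+1}\big)^tP^t$ averages a function over the end of an $L$-walk.

We use the same symbols for functions on $V$, with the labels omitted. There too $T$ is self-adjoint, and $T1=1$. The two meanings of $T$ agree on functions that do not depend on the label. Since each $\sigma_e$ is a bijection, $\overline{Tg}=T\bar g$.

**Lemma 4.** Let $R$ be nonempty, and suppose that the set $A$ of $L$-good vertices in $R$ has $\pi(A)\ge\pi(R)/2$. Then some single-label $g$ with $\|g\|_R>0$ satisfies
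$$
\partial_R(g)\le\sqrt{\frac{80\,\ell}{L\,\pi(R)}}\;\|g\|_R .
$$

*Proof.* **Step 1: choose the starting vertex.** Let $\phi=T^{-1}\mathbf 1_A$, so that $\phi(v)$ is the probability that an $L$-walk from $v$ ends in $A$. Let $s$ maximize $\phi$ over $V$. Then
$$
\phi(s)\ge\langle\phi,1\rangle=\langle T\phi,1\rangle=\pi(A)>0 .
$$
At a maximum we have $P\phi(s)\le\phi(s)$. Hence $\mathbf 1_A(s)=T\phi(s)\ge\phi(s)>0$, so $s$ is good. Let $a$ be a label witnessing this.

**Step 2: define $g$.** Let $\delta$ equal $1/\pi(s)$ at $(s,a)$ and $0$ elsewhere, and put $F=T^{-1}\delta$. By (1), $\pi(v)F(v,b)$ is the probability that an $L$-walk $\gamma$ from $s$ ends at $v$ with $\sigma_\gamma(a)=b$. Define
$$
h(v,b)=2F(v,b)-\bar F(v),\qquad g=\max(h,0).
$$
At most one label holds a strict majority at a vertex, so $g$ is single-label. Also $g(s,a)\le F(s,a)\le1/\pi(s)\le M$.

A twin pair from $s$ agrees on $a$ with probability at least $3/4$. That is,
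$$
\frac34\le\sum_{v:\bar F(v)>0}\pi(v)\sum_b\frac{F(v,b)^2}{\bar F(v)}\le\sum_v\pi(v)\max_bF(v,b).
$$
Since $\bar g(v)\ge2\max_bF(v,b)-\bar F(v)$, it follows that $\|g\|_V\ge1/2$.

Next, $Th=2\delta-\bar\delta\le\delta$. This gives $(L+1)h\le\delta+LPh\le\delta+LPg$. The last expression is nonnegative, so it also bounds $(L+1)g$. Therefore
$$
Tg\le\delta\quad\text{pointwise}. \tag{4}
$$

**Step 3: test (4) against $\phi$.** Summing (4) over labels shows that $q=\bar\delta-T\bar g$ is nonnegative. Its total mass is $\langle q,1\rangle=1-\|g\|_V\le1/2$. Since $T\phi=\mathbf 1_A$ and $\phi\le\phi(s)$,
$$
\phi(s)-\|g\|_A=\langle q,\phi\rangle\le\phi(s)/2 .
$$
Thus $g$ has substantial mass in $R$:
$$
\|g\|_R\ge\|g\|_A\ge\phi(s)/2\ge\pi(R)/4. \tag{5}
$$

**Step 4: test (4) against $\psi=\ln(1+g)$.** Since $g,\psi\ge0$, (3) and (4) give
$$
\frac L2\,\mathbb E_e\sum_b\nabla g\,\nabla\psi\le\langle Tg,\psi\rangle\le\psi(s,a)\le\ell . \tag{6}
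$$
Every term $\nabla g\,\nabla\psi$ is nonnegative.

For an arc $e:u\to v$, put $\kappa(e,b)=1+\max\{g(u,b),g(v,\sigma_e(b))\}$ if this maximum is positive, and $\kappa(e,b)=0$ otherwise. For $x\ge y\ge0$ we have $\ln(1+x)-\ln(1+y)\ge(x-y)/(1+x)$. Hence
$$
(\nabla g)^2\le\kappa\cdot\nabla g\,\nabla\psi .
$$
Because $g$ is single-label, $\sum_b\kappa(e,b)\le2+\bar g(u)+\bar g(v)$. By (5),
$$
\mathbb E_e\Big[\mathbf 1_{u,v\in R}\sum_b\kappa(e,b)\Big]\le2\pi(R)+2\|g\|_R\le10\|g\|_R .
$$
Now Cauchy–Schwarz, (6) and (5) give
$$
\partial_R(g)^2\le10\|g\|_R\cdot\frac{2\ell}{L}\le\frac{80\,\ell}{L\,\pi(R)}\|g\|_R^2 .\qquad ∎
$$

Call $r\in\{1,\frac12,\frac14,\dots\}$ a *scale* if $r\ge\rho/2$. For each scale put
$$
L_r=100\,r\ell/\lambda^2\ge1 .
$$
Suppose $\tau(H)\ge\rho$. Take $R$ from Lemma 3, and take the scale $r$ with $\pi(R)\le r<2\pi(R)$. Then $\sqrt{80\ell/(L_r\pi(R))}<\lambda/\pi(R)$, so the conclusion of Lemma 4 is impossible for $L=L_r$. More than half of the measure of $R$ is therefore $L_r$-bad. We have proved
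$$
\tau(H)\ge\rho\quad\Longrightarrow\quad\pi\{s:\ s\text{ is }L_r\text{-bad}\}\ge r/4\ \text{ for some scale }r. \tag{7}
$$

## 4. Sampling twin pairs

**Lemma 5.** Given $s$, $L$ and $k$, we can sample the permutations $(\sigma_\gamma,\sigma_{\gamma'})$ of $k$ independent twin pairs from $s$ with $O(\sqrt{kLM}+kL)$ expected queries.

*Proof.* Put $\eta=1/\sqrt{kLM}$.

**Forward phase.** We maintain two finitely supported nonnegative weights, $\mathrm{stop}$ and $\mathrm{run}$, on walks from $s$. Their combined total is $1$, and every walk $\gamma$ from $s$ satisfies
$$
W(\gamma)=\mathrm{stop}(\gamma)+\sum_{\gamma=\alpha\omega}\mathrm{run}(\alpha)\,W(\omega). \tag{8}
$$
The sum is over all ways to split $\gamma$ into a prefix and a suffix. In words, an $L$-walk can be drawn by choosing a walk according to these weights and, if it is still running, appending a fresh $L$-walk. Initially the empty walk has running weight $1$. Write $\mathrm{stop}[y]$ and $\mathrm{run}[y]$ for the total weights of the walks ending at $y$.

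While some $y$ has $\mathrm{run}[y]>\eta\,d(y)$, we *push* at $y$, as follows. Remove half of the running weight of each walk $\alpha$ ending at $y$. Add a $1/(L+1)$ fraction of the removed weight to $\mathrm{stop}(\alpha)$. Divide the rest equally among the weights $\mathrm{run}(\alpha e)$, for the arcs $e$ leaving $y$.

A push performs one step of the $L$-walk, so it preserves (8). Each push stops more than $\eta/(2L+2)$ weight, so the process terminates. Once we have pushed at $y$, the inequality $\mathrm{run}[y]>\eta\,d(y)/2$ holds forever. The pushed vertices therefore have total degree at most $2/\eta$. We read their arcs and their neighbors' degrees only once, at a cost of $O(1+1/\eta)$ queries.

**Backward phase.** To generate a pair, first run an $L$-walk from $s$. Let $v$ be its endpoint, and let $\nu$ be the law of that endpoint. Put $z_v=\mathrm{stop}[v]+\eta\,d(v)$. Then make attempts until one outputs a second walk. An attempt runs an $L$-walk $\omega$ from $v$, ending at $y$ say, and outputs at most one walk:

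- each walk $\alpha$ from $s$ to $v$, with probability $\mathrm{stop}(\alpha)/z_v$;
- each walk $\alpha\omega^{-1}$, where $\alpha$ goes from $s$ to $y$, with probability $\mathrm{run}(\alpha)\,d(v)/(d(y)\,z_v)$.

These probabilities sum to at most $1$, because $\mathrm{run}[y]\le\eta\,d(y)$. Only the permutation of the output is needed, so reversing $\omega$ costs no queries.

By (1), $W(\omega)\,d(v)/d(y)=W(\omega^{-1})$. By (8), an attempt therefore outputs any given walk $\gamma'$ from $s$ to $v$ with probability $W(\gamma')/z_v$. So the output has the required conditional law, and an attempt succeeds with probability $\nu(v)/z_v$.

Averaged over $v\sim\nu$, the expected number of attempts is at most $\sum_vz_v\le1+\eta M$. Given the past, each attempt costs $O(L)$ expected queries. The total expected cost is
$$
O\big(1/\eta+kL(1+\eta M)\big)=O\big(\sqrt{kLM}+kL\big).\qquad ∎
$$

## 5. Proof of Proposition 2

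Put $k=\lceil32\ln(2Q)\rceil$ and $N=\lceil768\ln(200/\rho)\rceil$.

> **Tester.** For each scale $r$, draw $N/r$ seeds. From each seed, sample $k$ twin pairs with $L=L_r$. *Flag* the seed if, for every label, at least $k/8$ of its pairs disagree on that label. Reject if at least $N/128$ seeds are flagged at some scale. Otherwise accept.

**Completeness.** Let $x$ violate at most an $\varepsilon$ fraction of the arcs. If a twin pair from $s$ disagrees on $x(s)$, then one of its two walks uses a violated arc.

When $s\sim\pi$, each step of an $L_r$-walk uses a uniform arc. The walk thus uses at most $\varepsilon L_r$ violated arcs in expectation. So for a seed $s$, the expected fraction of pairs that disagree on $x(s)$ is at most $8\cdot2\varepsilon L_r$. By Markov's inequality, the seed is flagged with probability at most $128\,\varepsilon L_r\le r/256$.

The number of flags at a scale therefore has mean at most $N/256$. It reaches $N/128$ with probability at most $e^{-N/768}\le\rho/200$. There are at most $2/\rho$ scales, so the error is at most $0.01$.

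**Soundness.** Suppose $\tau(H)\ge\rho$, and take the scale $r$ from (7). By Hoeffding's inequality and a union bound over labels, an $L_r$-bad seed is flagged with probability at least $1-Qe^{-k/32}\ge1/2$. Each seed at this scale is thus flagged with probability at least $\frac18\cdot\frac r4\cdot\frac12=\frac r{64}$. The number of flags has mean at least $N/64$, so the error is at most $e^{-N/512}\le0.01$.

**Cost.** There are $\sum_rN/r\le4N/\rho$ seeds. By Lemma 5, the expected number of queries is
$$
O\!\left(\sum_r\frac Nr\Big(\frac{\sqrt{kr\ell M}}{\lambda}+\frac{kr\ell}{\lambda^2}\Big)\right)
=\widetilde O\big(\rho^{-3/2}\sqrt{M\log Q}+\rho^{-2}\log Q\big).
$$
Stop and accept if the query count reaches $100$ times this bound. This adds at most $0.01$ to the error. ∎

## 6. From arbitrary graphs to sparse instances

We return to the input $G$, whose degrees we denote by $\deg$.

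**Lemma 6.** With $O(n/\sqrt m)$ expected queries, we can sample a vertex from a distribution that is pointwise within a factor $4$ of $\deg(v)/(2m)$.

*Proof.* Put $\theta=\lceil2\sqrt m\rceil$, and call a vertex *light* if its degree is at most $\theta$. Pick a uniform vertex $u$ and a uniform $j\in[\theta]$. If $u$ is light and $j\le\deg(u)$, output $u$ or its $j$-th neighbor, each with probability $1/2$. Otherwise try again.

One trial outputs $v$ with probability $c_v/(2n\theta)$, where $c_v$ is the number of light neighbors of $v$, plus $\deg(v)$ if $v$ is light. At most $2m/\theta\le\theta/2$ vertices are not light. Since $G$ is simple, at least half the neighbors of any such vertex are light. So $\deg(v)/2\le c_v\le2\deg(v)$ for every $v$. This gives the factor $4$, and shows that a trial succeeds with probability at least $m/(2n\theta)$. ∎

### Proof of Theorem 1

Put
$$
B=\lceil\rho^{-1}\ln Q\rceil,\qquad D=\lceil100\ln(2Bn)\rceil,\qquad M=4BDn,\qquad p=\frac{M}{8m}.
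$$
If $B>n^2$, the query bound allows us to read the whole input. We find all vertices, with probability at least $2/3$, using $O(n\log n)$ uniform samples. We then read all edges and compute $\tau(G)$. So assume $B\le n^2$. Then $D$ and $\ln(1+M)$ are both $O(\log n)$.

**The sparse instance.** Let $t_v=n\deg(v)/(2m)$, so that $\sum_vt_v=n$. Give each vertex $v$ a set of
$$
K_v=B\,(1+\lfloor t_v\rfloor)
$$
*ports*. In total there are between $Bn$ and $2Bn$ ports.

For each edge $uv$, each port $i$ of $u$ and each port $j$ of $v$, join $i$ and $j$ by
$$
Z_{ij}=Z_{ji}\sim\operatorname{Poisson}\!\Big(\frac{p}{K_uK_v}\Big)
$$
*links*, independently over the unordered pairs $\{i,j\}$. Then each edge of $G$ receives an independent $\operatorname{Poisson}(p)$ number of links. The number of links at a port of $u$ is Poisson with mean
$$
p\deg(u)/K_u=BDt_u/K_u\le D .
$$
A port *overflows* if it has more than $2D$ links. The probability that any port overflows is at most $2Bn\,e^{-D/3}\le0.01$.

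If no port overflows, define a multigraph instance $H$ on $V$ as follows. Each link over $uv$ gives two mutually reverse arcs, carrying $\sigma_{uv}$ and $\sigma_{vu}$. The arc list of $u$ consists of one block of $2D$ entries for each port of $u$. The block lists the links at that port, sorted by head, and is filled up with loops. Thus $d(u)=2DK_u$ regardless of the links, and $H$ has between $M/2$ and $M$ arcs.

**The gap is preserved.** A labeling that violates a fraction $f$ of the edges of $G$ violates a $\operatorname{Poisson}(fM/8)$ number of links, and twice as many arcs.

- If $\tau(G)\le\varepsilon$, apply Markov's inequality to an optimal labeling. Except with probability $0.01$, it violates at most $25\varepsilon M$ arcs. Then $\tau(H)\le50\varepsilon$.
- If $\tau(G)\ge\rho$, the probability that some labeling violates at most $\rho M/16$ links is at most $Q^ne^{-\rho M/64}\le Q^{n(1-D/16)}\le0.01$. Outside this event, $\tau(H)\ge\rho/8$.

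**Answering queries to $H$.** A degree query costs one degree query to $G$. To answer an arc query, we *open* the port whose block contains the requested entry, unless it is already open. Opening a port $i$ of $u$ reveals all its links, as follows.

> Draw a $\operatorname{Poisson}(p\deg(u)/K_u)$ number of proposals. For each proposal, query a uniform neighbor $v$ of $u$, query $\deg(v)$, and choose a uniform port $j$ of $v$. If $j$ is not yet open, record a link between $i$ and $j$, with its permutation. If $j$ is already open, discard the proposal, because the links between $i$ and $j$ were recorded when $j$ was opened.

By Poisson splitting, the numbers of proposals to the different ports $j$ are independent Poisson variables with means $p/(K_uK_v)$. So each $Z_{ij}$ is drawn just once, when first needed, with the correct law and fresh randomness. The answers therefore have the same joint law as if all links had been drawn in advance. If an opened port overflows, we stop and accept. Given the past, each query to $H$ costs $O(D)=O(\log n)$ expected queries to $G$.

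**Drawing seeds.** In $H$, the probability $\pi(v)$ is proportional to $1+\lfloor t_v\rfloor$. This number lies between $(1+t_v)/2$ and $1+t_v$, and its sum over $v$ lies between $n$ and $2n$. Hence $\pi(v)$ is within a factor $2$ of
$$
\frac{1+t_v}{2n}=\frac12\cdot\frac1n+\frac12\cdot\frac{\deg(v)}{2m}.
$$
To draw a seed, toss a fair coin and return either a uniform vertex or a sample from Lemma 6. The resulting law is within a factor $8$ of $\pi$.

**Conclusion.** Run the tester of Proposition 2 on $H$ with thresholds $50\varepsilon$ and $\rho/8$. For these parameters $\ell=O(\log n)$ and $\lambda=\Theta(\lambda_\rho)$, with absolute constants. The hypothesis of the proposition therefore follows from $\varepsilon\log n\le c\lambda_\rho^2$ when $c$ is a small enough absolute constant.

Since $M=O(n\rho^{-1}\log Q\log n)$, the expected number of queries to $G$ is
$$
\widetilde O\!\left(\frac{\sqrt{M\log Q}}{\rho^{3/2}}+\frac{\log Q}{\rho^2}+\frac1\rho\cdot\frac n{\sqrt m}\right)
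=\widetilde O\!\left(\frac{\sqrt n\,\log Q}{\rho^2}+\frac{n}{\rho\sqrt m}\right).
$$
Stop and accept if the count reaches $100$ times this bound.

The error is at most $0.01$ from overflow, $0.01$ from losing the gap, $0.02$ from Proposition 2, and $0.01$ from this last cutoff. The total is less than $1/3$. ∎

## References

[1] R. Andersen, F. Chung and K. Lang. Local graph partitioning using PageRank vectors. FOCS 2006.

[2] T. Eden and W. Rosenbaum. On sampling edges almost uniformly. SOSA 2018.

[3] Y. Fei and R. Rubinfeld. Testing bipartiteness in logarithmic rounds. arXiv:2606.13583, 2026.

[4] O. Goldreich and D. Ron. A sublinear bipartiteness tester for bounded degree graphs. *Combinatorica* 19(3):335–373, 1999.

[5] A. V. Jha and A. Kumar. A sublinear time tester for Max-Cut on clusterable graphs. ICALP 2024.

[6] T. Kaufman, M. Krivelevich and D. Ron. Tight bounds for testing bipartiteness in general graphs. *SIAM Journal on Computing* 33(6):1441–1483, 2004.

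[7] P. Lofgren, S. Banerjee and A. Goel. Bidirectional PageRank estimation: from average-case to worst-case. WAW 2015.

[8] P. Macgregor and H. Sun. Local algorithms for finding densely connected clusters. ICML 2021; arXiv:2106.05245.

[9] P. Peng and Y. Yoshida. Sublinear-time algorithms for Max Cut, Max E2Lin(q), and Unique Label Cover on expanders. SODA 2023.

[10] Y. Yoshida. Tolerant testing for bipartiteness and Unique Games. arXiv:2605.17760, 2026.
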